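\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Tm}{T_{\rm max}}

\begin{document}

\title[Critical $\delta$-shell interactions by reflection]{A reflection argument for Dirac operators with critical electrostatic $\delta$-shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Behrndt and Holzmann on the Dirac operator with an electrostatic $\delta$-shell interaction of strength $\pm2$ on a compact $C^2$-surface. Self-adjointness, the description of the domain, the loss of Sobolev regularity, and the appearance of essential spectrum in the gap all follow from one observation: the reflection of spinors in the surface anticommutes with the Dirac operator, up to an error controlled by the graph norm. No boundary integral operators, boundary triples, or pseudodifferential operators are needed.
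\end{abstract}

\maketitle

\section{Introduction}

Dirac operators with $\delta$-shell interactions model relativistic particles in a potential concentrated on a surface. They were analysed for the sphere by J.~Dittrich, P.~Exner, and P.~\v{S}eba \cite{DES}, and for general surfaces by N.~Arrizabalaga, A.~Mas, and L.~Vega \cite{AMV}; see also \cite{BEHL}. This paper concerns the two interaction strengths that were left out in \cite{AMV,BEHL}.

Let $\Omega_+\subset\R^3$ be a bounded $C^2$-domain with boundary $\Sigma$ and outer unit normal $\nu$, put $\Omega_-:=\R^3\setminus\overline{\Omega_+}$, and write $f_\pm$ for the restrictions of a function $f$ to $\Omega_\pm$. For a fixed mass $m>0$ set
\[
 D:=-i\alpha\cdot\nabla+m\beta,\qquad
 \cD_\pm:=\bigl\{u\in L^2(\Omega_\pm;\C^4):Du\in L^2(\Omega_\pm;\C^4)\bigr\},
\]
with derivatives taken in the sense of distributions. The maximal operator in $L^2(\R^3;\C^4)$ is $\Tm f:=Df_+\oplus Df_-$ with domain $\cD_+\oplus\cD_-$. For $\eta\in\R$ let $A_\eta$ be the restriction of $\Tm$ to the functions $f\in H^1(\R^3\setminus\Sigma;\C^4)$ with
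\begin{equation}\label{jump}
 \frac{\eta}{2}\bigl(f_+|_\Sigma+f_-|_\Sigma\bigr)+i\alpha\cdot\nu\,\bigl(f_+|_\Sigma-f_-|_\Sigma\bigr)=0.
\end{equation}
This operator realizes the formal expression $D+\eta\delta_\Sigma$, and it is self-adjoint if $\eta\neq\pm2$. For $\eta=\pm2$ we prove the main result of J.~Behrndt and M.~Holzmann \cite[Theorem~1.2]{BH} in the following form.

\begin{thm}\label{main}
For $\eta=\pm2$ the following is true.
\begin{itemize}
\item[\rm(i)] $A_\eta$ is essentially self-adjoint. Its closure $\overline{A_\eta}$ is the restriction of $\Tm$ to the functions which satisfy \eqref{jump} in $H^{-1/2}(\Sigma;\C^4)$.
\item[\rm(ii)] $(-\infty,-m]\cup[m,\infty)\subset\sigma_{\rm ess}(\overline{A_\eta})$.
\item[\rm(iii)] $\dom\overline{A_\eta}\not\subset H^s(\R^3\setminus\Sigma;\C^4)$ for every $s>0$. In particular, $A_\eta\neq\overline{A_\eta}$.
\item[\rm(iv)] If both principal curvatures of $\Sigma$ vanish at some point, for instance if $\Sigma$ contains an open piece of a plane, then $0\in\sigma_{\rm ess}(\overline{A_\eta})$.
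\end{itemize}
\end{thm}

This is slightly more than is shown in \cite{BH}, where an open flat piece is assumed in (iv) and, for $s<1$, also in (iii).

The self-adjointness was found independently by T.~Ourmi\`eres-Bonafos and L.~Vega \cite{OV}. The proofs in \cite{BH,OV} rely on a Cauchy-type singular integral operator on $\Sigma$, and on the fact that its anticommutator with $\alpha\cdot\nu$ maps $H^{-1/2}$ into $H^{1/2}$. Boundary integral operators also underlie the later treatments of more general couplings in \cite{B,BHSS,BBHP}. For $C^\infty$-surfaces B.~Benhellal and K.~Pankrashkin \cite{BP} determined the whole essential spectrum by pseudodifferential methods; we do not recover that finer result. In the smooth setting (i) can also be approached through the general theory of local boundary conditions. The classical tool is the identity of weak and strong solutions, proved with tangential mollifiers in boundary charts \cite{LP}. The recent treatment in \cite{GUV} builds on \cite{BB} and uses the density of smooth spinors in the domain of the adjoint. A density statement of this kind is the main thing to be proved here.

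Our argument is based on an explicit extension operator. For $\eta=2$ condition \eqref{jump} reads $f_-|_\Sigma=-i\alpha\cdot\nu f_+|_\Sigma$. Hence it is satisfied by $u\oplus Ru$, where $Ru$ is the mirror image of $u$ in $\Sigma$, multiplied by $-i\alpha\cdot\nu$ and a cutoff. Near a flat piece of $\Sigma$ one has $DR=-RD$. On a curved surface there is an error term, but its first order coefficients vanish on $\Sigma$, so that it is bounded by the graph norm. Consequently \emph{every} $u\in\cD_+$ extends to an element of $\dom\overline{A_2}$, and (i), (iii), and (iv) follow in a few lines each.

Several ingredients have precedents. Reflections are a standard tool for scalar transmission problems with sign-changing coefficients. They are used in \cite{BCC}, also to construct singular sequences at a flat interface, and in \cite{N} together with estimates weighted by the distance to the interface. For the two-dimensional Dirac operator with a critical interaction on a straight line, the mirror symmetry is visible in the explicit eigenfunctions of \cite{BCF}. Lemma~\ref{trace} below is known \cite{BH,OV} and is reproved for completeness, and (ii) is obtained as in \cite{BH} from singular sequences escaping to infinity. The contribution of this paper is Proposition~\ref{reflection} and its use in place of the analysis on $\Sigma$.

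Section~\ref{sec2} contains two lemmas on the spaces $\cD_\pm$, and the reflection is studied in Section~\ref{sec3}. Theorem~\ref{main} is proved in Section~\ref{sec4} as Theorems~\ref{sa} and~\ref{spec}. At the end we also derive the supplementary assertions of \cite[Theorem~5.7]{BH}.

\subsection*{Notations}
The Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are pairwise anticommuting Hermitian $4\times4$ matrices with square $I_4$, and $\alpha\cdot x:=\sum_j x_j\alpha_j$. From now on the target $\C^4$ is omitted from function spaces. The Hilbert spaces $\cD_\pm$ carry the graph norms $\|u\|_{\cD_\pm}^2=\|u\|^2+\|Du\|^2$, where norms without a subscript are $L^2$-norms. Both the inner product in $L^2(\Sigma)$ and its extension to $H^{-1/2}(\Sigma)\times H^{1/2}(\Sigma)$ are denoted by $(\cdot,\cdot)_\Sigma$. The constant $C$ may change from line to line. We abbreviate
\[
 J:=i\alpha\cdot\nu,\qquad\text{so that}\qquad J^*=-J,\quad J^2=-I_4.
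\]
As $\nu$ is $C^1$, multiplication by $J$ is an isomorphism of $H^{1/2}(\Sigma)$ and of $H^{-1/2}(\Sigma)$.

\section{The maximal Dirac operators in $\Omega_\pm$}\label{sec2}

We first list the textbook facts that will be used. The free Dirac operator $A_0$, which acts as $D$ on $H^1(\R^3)$, is self-adjoint, has $C_c^\infty(\R^3)$ as a core, and has spectrum $(-\infty,-m]\cup[m,\infty)$; see \cite[Chapter~1]{T}. Since $D^2=-\Delta+m^2$, the Fourier transform shows that
\begin{equation}\label{fourier}
 v,Dv\in L^2(\R^3)\quad\Longrightarrow\quad v\in H^1(\R^3)\ \text{ and }\ \|\nabla v\|\le\|Dv\|.
\end{equation}
The trace map $H^1(\Omega_\pm)\to H^{1/2}(\Sigma)$ is bounded, has a bounded right inverse, and has kernel $H^1_0(\Omega_\pm)$. The embedding of $H^s(\Omega_+)$ into $L^2(\Omega_+)$ is compact for $s>0$; see \cite[Chapter~3]{McL} for both statements. Finally, the divergence theorem gives
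\begin{equation}\label{green}
 (Du,v)_{\Omega_\pm}-(u,Dv)_{\Omega_\pm}=\pm\bigl(u|_\Sigma,Jv|_\Sigma\bigr)_\Sigma,\qquad u,v\in H^1(\Omega_\pm).
\end{equation}

\begin{lem}\label{trace}
The space $H^1(\Omega_\pm)$ is dense in $\cD_\pm$. The trace extends to a bounded map $\cD_\pm\to H^{-1/2}(\Sigma)$ with kernel $H^1_0(\Omega_\pm)$, and \eqref{green} holds for all $u\in\cD_\pm$ and $v\in H^1(\Omega_\pm)$.
\end{lem}

\begin{proof}
Let $S$ and $T$ be the operators in $L^2(\Omega_\pm)$ which act as $D$ on $H^1_0(\Omega_\pm)$ and on $H^1(\Omega_\pm)$, respectively. By the definition of distributional derivatives, $S^*$ acts as $D$ on $\cD_\pm$. Let $u\in\dom T^*$, and denote extension by zero by a tilde. Testing with restrictions of functions in $C_c^\infty(\R^3)$ gives $D\widetilde u=\widetilde{T^*u}\in L^2(\R^3)$. Hence $\widetilde u\in H^1(\R^3)$ by \eqref{fourier}, so $u\in H^1_0(\Omega_\pm)$. Thus $T^*\subset S$, and therefore $S^*\subset T^{**}=\overline T$. This is the asserted density.

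Given $\varphi\in H^{1/2}(\Sigma)$, choose $v$ in \eqref{green} with $Jv|_\Sigma=\varphi$ and $\|v\|_{H^1}\le C\|\varphi\|_{H^{1/2}}$. This yields $\|u|_\Sigma\|_{H^{-1/2}}\le C\|u\|_{\cD_\pm}$ for $u\in H^1(\Omega_\pm)$, so the trace and \eqref{green} extend by continuity. If $u\in\cD_\pm$ has trace zero, then \eqref{green} shows $u\in\dom T^*\subset H^1_0(\Omega_\pm)$.
\end{proof}

The second lemma provides approximate solutions of $Du=0$ which concentrate at a boundary point. No boundary condition is imposed on them.

\begin{lem}\label{conc}
For every $p\in\Sigma$ there are $u_k\in H^1(\Omega_+)$, $k\in\mathbb N$, supported in the balls $B(p,1/k)$, with $\|u_k\|=1$ and $\|Du_k\|\le1/k$. In particular, $u_k\to0$ weakly in $L^2(\Omega_+)$.
\end{lem}

\begin{proof}
Fix a unit vector $\zeta\in\C^4$. On $\R^3\setminus\{0\}$ let $\phi(x):=e^{-m|x|}/|x|$ and $h:=D(\phi\zeta)$. Then
\[
 Dh=(-\Delta+m^2)\phi\,\zeta=0,\qquad |h(x)|\ge|\nabla\phi(x)|-m\phi(x)=\frac{e^{-m|x|}}{|x|^2}.
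\]
Take a scalar function $\theta\in C_c^\infty(B(p,1/k))$ which equals $1$ near $p$. For small $t>0$ the point $p_t:=p+t\nu(p)$ lies in $\Omega_-$, so $v_t:=\theta\,h(\cdot-p_t)$ belongs to $H^1(\Omega_+)$. As $t\to0$, the function $Dv_t=-i(\alpha\cdot\nabla\theta)h(\cdot-p_t)$ stays bounded in $L^2(\Omega_+)$, because $\nabla\theta=0$ near $p$. On the other hand $\|v_t\|\to\infty$ by Fatou's lemma, since $\Omega_+$ contains a truncated open cone with vertex $p$, on which $|x-p|^{-4}$ is not integrable. Take $u_k:=v_t/\|v_t\|$ with $t$ small enough.
\end{proof}

\section{The reflection operator}\label{sec3}

In this section we define the operator $R$ and prove the estimate on which the paper rests. Since $\Sigma$ is compact and $\nu$ is $C^1$, for small $\delta>0$ the map $(y,t)\mapsto y+t\nu(y)$ is a $C^1$-diffeomorphism from $\Sigma\times(-\delta,\delta)$ onto an open neighbourhood $U$ of $\Sigma$, with $t<0$ corresponding to $\Omega_+$. For $x=y+t\nu(y)\in U$ put
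\[
 d(x):=t,\qquad n(x):=\nu(y),\qquad \tau(x):=y-t\nu(y)=x-2d(x)n(x).
\]
These maps are $C^1$, and $\tau$ is an involution of $U$ which fixes $\Sigma$ pointwise and exchanges its two sides. Differentiating $x=y+t\nu(y)$ and taking the scalar product with $\nu(y)$ gives $\nabla d=n$. Hence
\begin{equation}\label{jacobi}
 \partial_j\tau_l=\delta_{jl}-2n_jn_l-2d\,\partial_jn_l.
\end{equation}
Let $\chi:=\chi_0\circ d$, where $\chi_0\in C_c^\infty(-\delta,\delta)$ is real, even, and equal to $1$ near $0$. Then $K:=\supp\chi$ is a compact subset of $U$ with $\tau(K)=K$. With $N:=\alpha\cdot n$ define, for $u\in L^2(\Omega_+)$,
\[
 Ru:=-i\chi N\,(u\circ\tau)\quad\text{in }\Omega_-\cap U,\qquad Ru:=0\quad\text{in }\Omega_-\setminus U.
\]
By a change of variables and the chain rule, $R$ is bounded from $L^2(\Omega_+)$ to $L^2(\Omega_-)$ and from $H^1(\Omega_+)$ to $H^1(\Omega_-)$. For $u\in H^1(\Omega_+)$ we have
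\begin{equation}\label{Rtrace}
 (Ru)|_\Sigma=-Ju|_\Sigma.
\end{equation}
The failure of $D$ and $R$ to anticommute is measured by the continuous function $\omega:=|\nabla\chi|+|\nabla n|$ on $K$.

\begin{prop}\label{reflection}
There is a constant $C$ such that for all $u\in H^1(\Omega_+)$
\begin{equation}\label{key}
 \|DRu+RDu\|\le C\Bigl(\sup_{K\cap\,\supp u}\omega\circ\tau\Bigr)\|u\|_{\cD_+},
\end{equation}
where $\sup\emptyset:=0$. Consequently $R$ is bounded from $\cD_+$ to $\cD_-$, and \eqref{Rtrace} holds in $H^{-1/2}(\Sigma)$ for all $u\in\cD_+$.
\end{prop}

\begin{proof}
The anticommutation relations give $\beta N=-N\beta$ and
\[
 \sum_{j}(\delta_{jl}-2n_jn_l)\,\alpha_jN=\alpha_lN-2n_lI_4=-N\alpha_l.
\]
Therefore, when $DRu$ is computed with the chain rule and \eqref{jacobi}, the mass term and the terms containing $\delta_{jl}-2n_jn_l$ add up to $-RDu$. With $w:=\chi d$, what remains is
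\begin{equation}\label{anti}
 DRu+RDu=-\sum_j\alpha_j\,\partial_j(\chi N)\,(u\circ\tau)
 +2w\sum_{j,l}(\partial_jn_l)\,\alpha_jN\,\bigl((\partial_lu)\circ\tau\bigr).
\end{equation}
This function vanishes outside $K$. Since $w\circ\tau=-w$, on $K\cap\Omega_-$ its modulus is at most $C\omega\cdot\bigl((|u|+|w\nabla u|)\circ\tau\bigr)$.

Now $w\in C^1_c(\R^3)$ vanishes on $\Sigma$. Thus $wu\in H^1_0(\Omega_+)$, and \eqref{fourier} applies to its extension by zero:
\[
 \|w\nabla u\|\le\|\nabla(wu)\|+C\|u\|\le\|D(wu)\|+C\|u\|\le C\|u\|_{\cD_+}.
\]
After the substitution $x\mapsto\tau(x)$ we obtain \eqref{key}.

As $\omega$ is bounded on $K$ and $R$ is bounded in $L^2$, it follows that $\|Ru\|_{\cD_-}\le C\|u\|_{\cD_+}$ for $u\in H^1(\Omega_+)$. By Lemma~\ref{trace} this bound and \eqref{Rtrace} extend to all $u\in\cD_+$.
\end{proof}

\section{Dirac operators with critical $\delta$-shell interactions}\label{sec4}

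We now prove Theorem~\ref{main}. For $\eta=\pm2$ the left hand side of \eqref{jump} equals $(J\pm I_4)(f_+|_\Sigma\mp Jf_-|_\Sigma)$, and $(J+I_4)(J-I_4)=-2I_4$. So \eqref{jump} is equivalent, in $H^{1/2}(\Sigma)$ as well as in $H^{-1/2}(\Sigma)$, to
\begin{equation}\label{jump2}
 f_+|_\Sigma=\pm Jf_-|_\Sigma.
\end{equation}
The unitary map $f_+\oplus f_-\mapsto f_+\oplus(-f_-)$ commutes with $\Tm$ and exchanges the two signs in \eqref{jump2}; see \cite{Mas} for gauge transformations of this kind. Hence $A_2$ and $A_{-2}$ are unitarily equivalent, and so are their closures. It therefore suffices to prove the next two theorems for $\eta=2$.

\begin{thm}\label{sa}
The operators $A_{\pm2}$ are essentially self-adjoint, $\overline{A_{\pm2}}\subset\Tm$, and
\begin{align}
 \dom\overline{A_{\pm2}}&=\bigl\{f\in\dom\Tm:\ f_+|_\Sigma=\pm Jf_-|_\Sigma\ \text{in }H^{-1/2}(\Sigma)\bigr\}\label{dom1}\\
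 &=\bigl\{u\oplus(\pm Ru+v):\ u\in\cD_+,\ v\in H^1_0(\Omega_-)\bigr\}.\label{dom2}
\end{align}
\end{thm}

\begin{proof}
Since $C_c^\infty(\R^3\setminus\Sigma)\subset\dom A_2$, we have $A_2^*\subset\Tm$. For $f\in\dom\Tm$ and $g\in\dom A_2$, Lemma~\ref{trace} and $g_+|_\Sigma=Jg_-|_\Sigma$ give
\begin{align*}
 (\Tm f,g)_{\R^3}-(f,A_2g)_{\R^3}
 &=(f_+|_\Sigma,Jg_+|_\Sigma)_\Sigma-(f_-|_\Sigma,Jg_-|_\Sigma)_\Sigma\\
 &=-(f_+|_\Sigma-Jf_-|_\Sigma,\,g_-|_\Sigma)_\Sigma.
\end{align*}
Here $g_-|_\Sigma$ runs through all of $H^{1/2}(\Sigma)$. So $\dom A_2^*$ is the set on the right of \eqref{dom1}, and in particular $\overline{A_2}\subset A_2^*$.

Let $f\in\dom A_2^*$. By Proposition~\ref{reflection} the function $v:=f_--Rf_+$ lies in $\cD_-$ and has trace $f_-|_\Sigma+Jf_+|_\Sigma=0$. Thus $v\in H^1_0(\Omega_-)$ by Lemma~\ref{trace}, and $f$ belongs to the set \eqref{dom2}.

Finally, let $u\oplus(Ru+v)$ belong to the set \eqref{dom2}, and choose $u_k\in H^1(\Omega_+)$ with $u_k\to u$ in $\cD_+$. The functions $u_k\oplus(Ru_k+v)$ lie in $\dom A_2$ by \eqref{Rtrace}. By Proposition~\ref{reflection} they converge to $u\oplus(Ru+v)$ in the graph norm. So the set \eqref{dom2} is contained in $\dom\overline{A_2}$. Hence the three sets coincide, and $\overline{A_2}=A_2^*$.
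\end{proof}

For the next theorem recall Weyl's criterion: $\lambda$ lies in the essential spectrum of a self-adjoint operator $A$ if there is a weakly null sequence $f_k\in\dom A$ with $\|f_k\|\ge1$ and $(A-\lambda)f_k\to0$.

\begin{thm}\label{spec}
The operators $\overline{A_{\pm2}}$ have the following properties.
\begin{itemize}
\item[\rm(i)] $(-\infty,-m]\cup[m,\infty)\subset\sigma_{\rm ess}(\overline{A_{\pm2}})$.
\item[\rm(ii)] $\dom\overline{A_{\pm2}}\not\subset H^s(\R^3\setminus\Sigma)$ for every $s>0$.
\item[\rm(iii)] If both principal curvatures vanish at a point $p\in\Sigma$, then $0\in\sigma_{\rm ess}(\overline{A_{\pm2}})$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $\lambda\in\sigma(A_0)$. As $C_c^\infty(\R^3)$ is a core for $A_0$, it contains functions $f_k$ with $\|f_k\|=1$ and $(D-\lambda)f_k\to0$. Since $D$ commutes with translations, we may assume that $\supp f_k\subset\Omega_-\setminus B(0,k)$. Then $f_k\in\dom A_2$ and $f_k\to0$ weakly, so Weyl's criterion applies.

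(ii) Suppose that the inclusion holds for some $s>0$. Then $\cD_+\subset H^s(\Omega_+)$ by \eqref{dom2}. This embedding is bounded by the closed graph theorem, so $\cD_+$ is compactly embedded in $L^2(\Omega_+)$. But the sequence of Lemma~\ref{conc}, taken at any point of $\Sigma$, is bounded in $\cD_+$, and it is normalized and weakly null in $L^2(\Omega_+)$. This is a contradiction.

(iii) The field $n$ is constant along normal lines, and its tangential derivative at $p$ is, up to sign, the Weingarten map. Hence $\nabla n(p)=0$. Since $\chi=1$ near $\Sigma$, we get $\omega(\tau(p))=\omega(p)=0$. Take $u_k$ from Lemma~\ref{conc} at the point $p$ and set $f_k:=u_k\oplus Ru_k\in\dom A_2$. Then $\|f_k\|\ge1$, and $f_k\to0$ weakly because $R$ is bounded in $L^2$. By \eqref{key} and the continuity of $\omega\circ\tau$,
\[
 \|A_2f_k\|\le\|Du_k\|+\|RDu_k\|+\|DRu_k+RDu_k\|
 \le\frac Ck+C\sup_{K\cap B(p,1/k)}\omega\circ\tau\longrightarrow0.
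\]
Weyl's criterion gives $0\in\sigma_{\rm ess}(\overline{A_2})$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

We finish with the three further assertions of \cite[Theorem~5.7]{BH}. For $f\in\dom\Tm$ put
\[
 \Gamma_0f:=J(f_+|_\Sigma-f_-|_\Sigma),\qquad\Gamma_1f:=\tfrac12(f_+|_\Sigma+f_-|_\Sigma).
\]
For $\lambda\in\C\setminus\sigma(A_0)$ let $\gamma(\lambda):H^{-1/2}(\Sigma)\to L^2(\R^3)$ be the adjoint of the bounded map $\Gamma_1(A_0-\overline\lambda)^{-1}:L^2(\R^3)\to H^{1/2}(\Sigma)$. That is,
\begin{equation}\label{gamma}
 \bigl(\gamma(\lambda)\varphi,(A_0-\overline\lambda)g\bigr)_{\R^3}=(\varphi,g|_\Sigma)_\Sigma,\qquad g\in H^1(\R^3).
\end{equation}
Taking $g\in C_c^\infty(\R^3\setminus\Sigma)$ shows that $\gamma(\lambda)\varphi\in\ker(\Tm-\lambda)$. So $M(\lambda):=\Gamma_1\gamma(\lambda)$ is a bounded operator in $H^{-1/2}(\Sigma)$. The proof below shows that $\gamma(\lambda)$ is the inverse of $\Gamma_0\upharpoonright\ker(\Tm-\lambda)$, so that $\gamma$ and $M$ are the extended $\gamma$-field and Weyl function of \cite{BH}.

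\begin{prop}
The operators $\overline{A_2}$ and $\overline{A_{-2}}$ have the same discrete spectrum and the same essential spectrum. For $\eta=\pm2$, a point $\lambda\in\C\setminus\sigma(A_0)$ is an eigenvalue of $\overline{A_\eta}$ if and only if $I+\eta M(\lambda)$ is not injective. For $\lambda\in\C\setminus\sigma(\overline{A_\eta})$ one has
\[
 (\overline{A_\eta}-\lambda)^{-1}=(A_0-\lambda)^{-1}-\eta\,\gamma(\lambda)\bigl(I+\eta M(\lambda)\bigr)^{-1}\Gamma_1(A_0-\lambda)^{-1},
\]
where the inverse of $I+\eta M(\lambda)$ is taken on its range.
\end{prop}

\begin{proof}
The first claim follows from the unitary equivalence. Let $\lambda\notin\sigma(A_0)$. For $f\in\dom\Tm$ and $g\in H^1(\R^3)$, Lemma~\ref{trace} gives
\[
 \bigl(f,(A_0-\overline\lambda)g\bigr)_{\R^3}=\bigl((\Tm-\lambda)f,g\bigr)_{\R^3}+(\Gamma_0f,g|_\Sigma)_\Sigma.
\]
Comparison with \eqref{gamma} shows that $\Gamma_0\gamma(\lambda)\varphi=\varphi$, and that $f=\gamma(\lambda)\Gamma_0f$ for $f\in\ker(\Tm-\lambda)$. Hence, for $F\in L^2(\R^3)$, the solutions of $(\Tm-\lambda)f=F$ are parametrized bijectively by
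\[
 f=(A_0-\lambda)^{-1}F+\gamma(\lambda)\varphi,\qquad\varphi\in H^{-1/2}(\Sigma).
\]
By Theorem~\ref{sa} such an $f$ lies in $\dom\overline{A_\eta}$ if and only if $\Gamma_0f+\eta\Gamma_1f=0$, that is,
\[
 \bigl(I+\eta M(\lambda)\bigr)\varphi=-\eta\,\Gamma_1(A_0-\lambda)^{-1}F.
\]
For $F=0$ this is the eigenvalue criterion. If $\lambda\notin\sigma(\overline{A_\eta})$, then $\lambda\notin\sigma(A_0)$ by Theorem~\ref{spec}~(i), and the last equation has exactly one solution $\varphi$ for every $F$. This gives the resolvent formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMV} N.~Arrizabalaga, A.~Mas, and L.~Vega, \emph{Shell interactions for Dirac operators}, J. Math. Pures Appl. 102 (2014), 617--639.

\bibitem{BB} C.~B\"ar and W.~Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, arXiv:1101.1196.

\bibitem{BBHP} J.~Behrndt, B.~Benhellal, M.~Holzmann, and K.~Pankrashkin, \emph{Essential spectrum of singularly perturbed Dirac operators on bounded domains}, arXiv:2611.17994.

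\bibitem{BEHL} J.~Behrndt, P.~Exner, M.~Holzmann, and V.~Lotoreichik, \emph{On the spectral properties of Dirac operators with electrostatic $\delta$-shell interactions}, J. Math. Pures Appl. 111 (2018), 47--78.

\bibitem{BH} J.~Behrndt and M.~Holzmann, \emph{On Dirac operators with electrostatic $\delta$-shell interactions of critical strength}, J. Spectr. Theory 10 (2020), 147--184; arXiv:1612.02290.

\bibitem{BHSS} J.~Behrndt, M.~Holzmann, C.~Stelzer, and G.~Stenzel, \emph{Boundary triples and Weyl functions for Dirac operators with singular interactions}, arXiv:2211.05191.

\bibitem{B} B.~Benhellal, \emph{Spectral properties of the Dirac operator coupled with $\delta$-shell interactions}, arXiv:2102.10207.

\bibitem{BP} B.~Benhellal and K.~Pankrashkin, \emph{Curvature contribution to the essential spectrum of Dirac operators with critical shell interactions}, arXiv:2211.10264.

\bibitem{BCC} A.-S.~Bonnet-Ben~Dhia, L.~Chesnel, and P.~Ciarlet~Jr., \emph{$T$-coercivity for scalar interface problems between dielectrics and metamaterials}, ESAIM Math. Model. Numer. Anal. 46 (2012), 1363--1387.

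\bibitem{BCF} W.~Borrelli, P.~Carimati, and D.~Fermi, \emph{On two-dimensional Dirac operators with critical delta-shell interactions}, arXiv:2601.23053.

\bibitem{DES} J.~Dittrich, P.~Exner, and P.~\v{S}eba, \emph{Dirac operators with a spherically symmetric $\delta$-shell interaction}, J. Math. Phys. 30 (1989), 2875--2882.

\bibitem{GUV} N.~Gro{\ss}e, A.~Uribe, and H.~Van~Den~Bosch, \emph{Local boundary conditions for Dirac-type operators}, arXiv:2412.17396.

\bibitem{LP} P.~D.~Lax and R.~S.~Phillips, \emph{Local boundary conditions for dissipative symmetric linear differential operators}, Comm. Pure Appl. Math. 13 (1960), 427--455.

\bibitem{Mas} A.~Mas, \emph{Dirac operators, shell interactions, and discontinuous gauge functions across the boundary}, J. Math. Phys. 58 (2017), 022301.

\bibitem{McL} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

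\bibitem{N} H.-M.~Nguyen, \emph{Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients}, J. Math. Pures Appl. 106 (2016), 342--374.

\bibitem{OV} T.~Ourmi\`eres-Bonafos and L.~Vega, \emph{A strategy for self-adjointness of Dirac operators: applications to the MIT bag model and $\delta$-shell interactions}, Publ. Mat. 62 (2018), 397--437; arXiv:1612.07058.

\bibitem{T} B.~Thaller, \emph{The Dirac Equation}, Springer, 1992.

\end{thebibliography}

\end{document}
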